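\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Non-vanishing on varieties of Calabi--Yau type]{A short proof of the non-vanishing theorem on varieties of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{stepA}{Step}
\newtheorem{stepB}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{abstract}
We give a short proof of Hashizume's theorem that non-vanishing holds for every lc pair on a variety of Calabi--Yau type. The minimal model program and the canonical bundle formula are used only for klt pairs.
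\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

All varieties in this paper are defined over $\mathbb{C}$. We are concerned with the following class.

\begin{defn}
A normal projective variety $X$ is said to be {\em of Calabi--Yau type} when $K_X+C\equiv 0$ for some effective $\R$-divisor $C$ with $(X,C)$ lc.
\end{defn}

Our purpose is to simplify the proof of a theorem of Hashizume.

\begin{thm}[{\cite[Theorem 1.2]{has-cy}}]\label{thmmain}
Let $(X,\Delta)$ be an lc pair with an $\R$-boundary on a variety $X$ of Calabi--Yau type. If $K_X+\Delta$ is pseudo-effective, then it is $\R$-linearly equivalent to an effective $\R$-divisor.
\end{thm}

This is a case of the following statement.

\begin{conj}[Non-vanishing]\label{conjnon}
The conclusion of Theorem \ref{thmmain} holds for all projective lc pairs with pseudo-effective log canonical divisor.
\end{conj}

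Cases settled before \cite{has-cy} include klt pairs with big boundary \cite{bchm}, klt pairs on rationally connected varieties \cite{gongyo-non}, and numerically trivial lc pairs \cite{gongyo-triv}.

A natural approach to Theorem \ref{thmmain} is to find a fibration on whose fibers $K_X+\Delta$ is trivial, and to apply induction to the base. The difficulty is to show that the base is of Calabi--Yau type, since Ambro's canonical bundle formula does not apply to $(X,C)$ in the presence of vertical lc centers. We know of three earlier ways to obtain the theorem.
\begin{itemize}
\item
Hashizume \cite{has-cy} modifies the fibration so as to split off the vertical lc centers. He then runs an MMP on the base, lifts it to the total space, and obtains a fibration with a smaller base. This is repeated until no vertical lc center remains.
\item
The repetition can now be avoided by using the b-semiampleness theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt}, which makes the canonical bundle formula available for all lc pairs (see also \cite[Corollary 5.12]{hls}). This transfers the difficulty to a deep result of Hodge theory.
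\item
Non-vanishing for all smooth projective varieties has been announced in \cite{openai}. By \cite{has-non} it implies Conjecture \ref{conjnon} in full.
\end{itemize}

We use none of these results, and we never descend $C$ to the base of a fibration. Instead we make two observations. First, when $(X,\Delta)$ is klt, it is enough to know that $X$ is {\em dominated} by a variety of Calabi--Yau type. The base of any fibration inherits this property for free. The property is needed only at the end of the induction, when the canonical divisor is pseudo-effective, and there a result of Zhang \cite{zhang} applies. Second, when the problem does not reduce to the klt case, $\Delta$ and $C$ can be arranged to share a horizontal component of coefficient one. Its normalization is of Calabi--Yau type by ordinary adjunction, so we apply induction to it rather than to the base.

The division into these two cases, treated by Ambro's formula and by adjunction respectively, is taken from Gongyo \cite{gongyo-non}, who builds on Demailly, Hacon and P\u{a}un \cite[Section 8]{dhp}; see also Lazi\'c and Meng \cite{lm}. In particular, Proposition \ref{propklt} follows Gongyo's argument for rationally connected varieties. For lc pairs, those papers assume non-vanishing or abundance for all varieties of smaller dimension. The idea of averaging $\Delta$ with $C$ comes from \cite{has-cy}. What we add is the two observations above and the construction in Lemma \ref{lemfib}. It produces the fibration by one extraction and one MMP with big klt boundary, on a birational contraction of $X$, so that $C$ is carried along automatically.

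As a result, we need neither the two lemmas of \cite[Section 3]{has-cy} nor the repetition described above. We also dispense with the termination theorems and the relative good minimal models for lc pairs (cf.~\cite{birkar-flip}) that are used throughout \cite{has-cy}. The abundance theorem for numerically trivial lc pairs is an input there, and here it is recovered in the course of the proof. We keep \cite{bchm}, the ACC theorems and Ambro's formula. Apart from standard facts on pairs, the only other inputs are weak positivity and Nakayama's results on numerical dimension zero, from which we deduce the required case of Zhang's result in a few lines.

Section \ref{sec2} fixes the notation and states the theorems that we quote. Section \ref{sec3} contains the proof of Theorem \ref{thmmain}.

\section{Preliminaries}\label{sec2}

From now on all varieties are normal and projective.

\begin{say}[Maps and divisors]
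A {\em contraction} is a surjective morphism with connected fibers. A {\em birational contraction} is a birational map $X\dashrightarrow Y$ whose inverse contracts no divisor. For such a map, $D_Y$ denotes the pushforward of a divisor $D$ on $X$. If $Y$ is $\Q$-factorial and $D$ is pseudo-effective, then $D_Y$ is pseudo-effective. A variety $Z$ is {\em dominated} by $X$ if there is a dominant rational map $X\dashrightarrow Z$. An $\R$-divisor is {\em $\R$-effective} if it is $\R$-linearly equivalent to an effective one.
\end{say}

\begin{say}[Singularities of pairs]\label{saypairs}
Our terminology is that of \cite{km}, with real coefficients allowed in the boundaries. We write $a(E,X,\Delta)$ for the discrepancy of a prime divisor $E$ over $X$. For $E$ on $X$ it is minus the coefficient of $E$ in $\Delta$. We call $E$ an {\em lc place} if $a(E,X,\Delta)=-1$. We use the negativity lemma \cite[Lemma 3.39]{km} and the following standard facts.
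\begin{enumerate}
\item
If $(X,B_0)$ and $(X,B_1)$ are lc and $0<t<1$, then $(X,(1-t)B_0+tB_1)$ is lc, and its lc places are the common lc places of the two pairs.
\item
Let $p\colon W\to X$ be a log resolution of a klt pair $(X,\Delta)$, and let $\Gamma$ be the positive part of $p^*(K_X+\Delta)-K_W$. Then $(W,\Gamma)$ is klt and $p_*\Gamma=\Delta$. Moreover $K_W+\Gamma$ is pseudo-effective (resp.~$\R$-effective) if and only if $K_X+\Delta$ is.
\item
Every lc pair $(X,\Delta)$ has a {\em dlt blow-up}: a crepant birational morphism from a $\Q$-factorial dlt pair, all of whose exceptional divisors are lc places of $(X,\Delta)$ \cite[Theorem 10.4]{fujino}.
\item
Let $(X,B)$ be lc and let $S$ be the normalization of a component of $\lfloor B\rfloor$. Then $(K_X+B)|_S\sim_\R K_S+B^S$ for a boundary $B^S$ such that $(S,B^S)$ is lc \cite[Section 4.1]{kollar}.
\end{enumerate}
\end{say}

The next lemma is well known.

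\begin{lem}\label{lemdescent}
Let $h\colon S\to T$ be a surjective morphism and $L$ an $\R$-Cartier divisor on $T$. Then $L$ is $\R$-effective (resp.~pseudo-effective) if and only if $h^*L$ is.
\end{lem}

\begin{proof}
Both properties are preserved by pullback. For the converse we may assume that $\dim T>0$ and, after cutting $S$ by very general hyperplanes, that $h$ is generically finite. Then $h_*h^*L=(\deg h)L$, and $h_*$ preserves effective divisors and principal divisors. This settles $\R$-effectivity. If $h^*L$ is pseudo-effective, then $h^*(L+A)$ is big for every ample $\R$-divisor $A$. Hence every such $L+A$ is $\R$-effective, and $L$ is pseudo-effective.
\end{proof}

We now state the theorems on which the proof rests. The first is the minimal model program for klt pairs.

\begin{thm}[{\cite[Corollaries 1.3.3, 1.4.3, 1.4.2 and 3.9.2]{bchm}}]\label{thmbchm}
Let $(X,B)$ be a $\Q$-factorial klt pair.
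\begin{enumerate}
\item
If $K_X+B$ is not pseudo-effective, some $(K_X+B)$-MMP ends with a Mori fiber space.
\item
Let $\mathcal{E}$ be a finite set of exceptional prime divisors over $X$ with negative discrepancies. Then there is a birational morphism $X_1\to X$, with $X_1$ $\Q$-factorial, whose exceptional divisors are exactly the members of $\mathcal{E}$.
\item
Let $X\to Z$ be a contraction. If $B$ is big over $Z$ and $K_X+B$ is pseudo-effective over $Z$, then some $(K_X+B)$-MMP over $Z$ ends with a model $Y$ on which $K_Y+B_Y$ is semi-ample over $Z$.
\end{enumerate}
\end{thm}

The second is Ambro's canonical bundle formula, extended to real coefficients by Fujino and Gongyo.

\begin{thm}[{\cite[Theorem 4.1]{ambro}, \cite[Theorem 3.1]{fg}}]\label{thmambro}
Let $(Y,B)$ be a klt pair and $g\colon Y\to T$ a contraction with $K_Y+B\sim_{\R,T}0$. Then $K_Y+B\sim_\R g^*(K_T+\Gamma)$ for some klt pair $(T,\Gamma)$.
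\end{thm}

The next two results are used only in Lemma \ref{lemzhang}. We begin with a form of the weak positivity theorem of Viehweg and Campana.

\begin{thm}[{cf.~\cite[Theorem 3.4]{cp}}]\label{thmwp}
Let $f\colon W\to Z$ be a contraction of smooth varieties and $\Gamma$ a boundary on $W$ with simple normal crossing support. If $K_W+\Gamma$ is pseudo-effective, then so is $K_W+\Gamma-f^*K_Z$.
\end{thm}

The case of real coefficients follows from the rational case by approximating $\Gamma$ from above.

Recall that a pseudo-effective $\R$-divisor $D$ on a smooth variety has $\kappa_\sigma(D)=0$ if $h^0(\lfloor mD\rfloor+A)$ is bounded for $m\geq1$, for each ample divisor $A$.

\begin{thm}[{\cite[V.2.7 and V.4.9]{nakayama}}]\label{thmnak}
On smooth varieties, the numerical dimension $\kappa_\sigma$ is unchanged by pullback under surjective morphisms, and it does not decrease when a pseudo-effective divisor is added. If $Z$ is smooth and $\kappa_\sigma(K_Z)=0$, then $\kappa(Z)=0$.
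\end{thm}

Finally, we need the two ACC theorems of Hacon, M\textsuperscript{c}Kernan and Xu.

\begin{thm}[{\cite[Theorem 1.1 and Theorem D]{hmx}}]\label{thmacc}
Let $I\subset[0,1]$ be a DCC set. Consider all lc pairs $(X,B)$ of a fixed dimension such that $B$ has coefficients in $I$.
\begin{enumerate}
\item
The lc thresholds ${\rm lct}(X,B;M)$, where $M\neq0$ is an $\R$-Cartier divisor with coefficients in $I$, form an ACC set.
\item
Only finitely many elements of $I$ occur as coefficients of those $B$ for which $K_X+B\equiv0$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thmmain}}\label{sec3}

The first two lemmas do not involve the Calabi--Yau condition. They concern the following situation.
\begin{itemize}
\item[$(*)$]
$(X,\Delta)$ is a $\Q$-factorial lc pair, $0\leq G\leq\Delta$, and $(X,\Delta-G)$ is klt. The divisor $K_X+\Delta$ is pseudo-effective, but $K_X+\Delta-\varepsilon G$ is not pseudo-effective for any $\varepsilon\in(0,1]$.
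\end{itemize}

Lemma \ref{lemmfs} is a version of \cite[Proposition 8.7]{dhp} and \cite[Lemma 3.1]{gongyo-non}. We recall the argument for completeness.

\begin{lem}\label{lemmfs}
Assume $(*)$. Then there are a birational contraction $X\dashrightarrow X'$ to a $\Q$-factorial variety and a contraction $X'\to Z$ with $\dim Z<\dim X$ such that, for the pushforwards $\Delta'$ and $G'$ of $\Delta$ and $G$,
\begin{itemize}
\item $(X',\Delta')$ is lc and $(X',\Delta'-G')$ is klt, and
\item $K_{X'}+\Delta'\sim_{\R,Z}0$ and $G'$ is ample over $Z$.
\end{itemize}
\end{lem}

\begin{proof}
For each integer $i\geq1$ the pair $(X,\Delta-\frac1iG)$ is klt. By Theorem \ref{thmbchm} (1), an MMP for it ends with a Mori fiber space $X_i\to Z_i$. Let $\Delta_i$ and $G_i$ be the pushforwards to $X_i$. The divisor $K_{X_i}+\Delta_i$ is pseudo-effective, hence nef over $Z_i$ because $\rho(X_i/Z_i)=1$. Therefore $G_i$ is ample over $Z_i$, and
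$$K_{X_i}+\Delta_i-s_iG_i\equiv_{Z_i}0\quad\text{for some } 0\leq s_i<1/i.$$
The pair $(X_i,\Delta_i-G_i)$ is klt, and ${\rm lct}(X_i,\Delta_i-G_i;G_i)\geq1-\frac1i$. By Theorem \ref{thmacc} (1), $(X_i,\Delta_i)$ is lc for $i\gg0$.

Suppose that $s_i>0$ for infinitely many $i$. Pass to a subsequence along which $s_i$ strictly decreases, $\dim Z_i$ is constant, and the transform of one fixed component of $G$ is a divisor on $X_i$ dominating $Z_i$. Restricting $(X_i,\Delta_i-s_iG_i)$ to general fibers, we get numerically trivial lc pairs whose coefficients form an infinite DCC set. This contradicts Theorem \ref{thmacc} (2). So $s_i=0$ for $i\gg0$, and then $K_{X_i}+\Delta_i\sim_{\R,Z_i}0$ by the contraction theorem. We take $X'=X_i$ and $Z=Z_i$ with $i\gg0$.
\end{proof}

The map $X\dashrightarrow X'$ may decrease discrepancies, so non-vanishing on $X'$ does not directly give non-vanishing on $X$. To repair this, we put back exactly those divisors of $X$ whose discrepancy has dropped.

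\begin{lem}\label{lemfib}
Assume $(*)$. Then there are a $\Q$-factorial lc pair $(Y,B)$ with $Y$ birational to $X$, a contraction $g\colon Y\to T$ with $\dim T<\dim X$, and a pseudo-effective $\R$-Cartier divisor $L$ on $T$ such that
\begin{itemize}
\item $K_Y+B\sim_\R g^*L$, and
\item if $L$ is $\R$-effective, then so is $K_X+\Delta$.
\end{itemize}
Moreover, we can arrange whichever one of the following we wish.
\begin{enumerate}[{\rm (a)}]
\item The map $X\dashrightarrow Y$ is a birational contraction, $B=\Delta_Y$, and some component of $G_Y$ dominates $T$.
\item If $(X,\Delta)$ is klt, then so is $(Y,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X'\to Z$, $\Delta'$ and $G'$ as in Lemma \ref{lemmfs}. For (a) we leave $(X,\Delta)$ as it is. For (b) we replace the klt pair $(X,\Delta)$ by a log resolution as in \ref{saypairs} (2), chosen so that $X\to X'$ is a morphism. In both cases $(X,\Delta)$ is lc, $K_X+\Delta$ is pseudo-effective, and $X\dashrightarrow X'$ is a birational contraction sending $\Delta$ to $\Delta'$. Using only these properties of $(X,\Delta)$, we construct a diagram
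$$
\xymatrix{
X\ar@{-->}[r]\ar@{-->}[dr]&X_1\ar[d]^{\mu}\ar@{-->}[r]&Y\ar[r]^{g}&T\ar[d]\\
&X'\ar[rr]&&Z.
}
$$

\begin{stepA}
We construct $X_1$. Since $G'$ is ample over $Z$, there is an effective ample $\R$-divisor $H\sim_{\R,Z}G'$ such that $(X',\Delta'-G'+H)$ is klt. For $0<\delta<1$ put $\Theta'=\Delta'+\delta(H-G')$. Then $(X',\Theta')$ is klt by \ref{saypairs} (1), and $K_{X'}+\Theta'\sim_{\R,Z}0$.

Let $\mathcal{E}$ be the set of prime divisors $E$ on $X$ with
$$a(E,X',\Delta')<a(E,X,\Delta).$$
They are contracted by $X\dashrightarrow X'$, so $\mathcal{E}$ is finite. As $a(E,X,\Delta)\leq0$, we can fix $\delta$ so small that $a(E,X',\Theta')<0$ for all $E\in\mathcal{E}$. Let $\mu\colon X_1\to X'$ extract exactly $\mathcal{E}$, as in Theorem \ref{thmbchm} (2). Then $X\dashrightarrow X_1$ is a birational contraction. Let $\Delta_1$ be the pushforward of $\Delta$, and define $V$ and $\Theta$ by
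$$K_{X_1}+\Delta_1+V=\mu^*(K_{X'}+\Delta'),\qquad K_{X_1}+\Theta=\mu^*(K_{X'}+\Theta').$$
By the choice of $\mathcal{E}$ we have $V\geq0$, so $(X_1,\Delta_1)$ is lc. By the choice of $\delta$, the divisor $\Theta$ is effective and its support contains that of $\mu^*H$. So $(X_1,\Theta)$ is klt and $\Theta$ is big. Furthermore,
\begin{equation}\label{eqdisc}
a(E,X,\Delta)\leq a(E,X_1,\Delta_1)\quad\text{for all prime divisors $E$ on $X$.}
\end{equation}
Indeed, equality holds for $E\in\mathcal{E}$. For $E\notin\mathcal{E}$ we have
$$a(E,X,\Delta)\leq a(E,X',\Delta')=a(E,X_1,\Delta_1+V)\leq a(E,X_1,\Delta_1).$$
\end{stepA}

\begin{stepA}
We construct $g\colon Y\to T$. The boundary $\frac12(\Delta_1+\Theta)$ is big and klt, and
$$K_{X_1}+\tfrac12(\Delta_1+\Theta)\sim_{\R,Z}\tfrac12(K_{X_1}+\Delta_1),$$
where the right hand side is pseudo-effective. So Theorem \ref{thmbchm} (3) gives a $(K_{X_1}+\Delta_1)$-MMP $X_1\dashrightarrow Y$ over $Z$, and a contraction $g\colon Y\to T$ over $Z$, such that $K_Y+\Delta_Y\sim_\R g^*L$ with $L$ ample over $Z$. Put $B=\Delta_Y$. The pair $(Y,B)$ is $\Q$-factorial and lc, and $L$ is pseudo-effective by Lemma \ref{lemdescent}.

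Since $-V\sim_{\R,Z}K_{X_1}+\Delta_1$ is pseudo-effective over $Z$ and $V\geq0$, the support of $V$ does not dominate $Z$. Over the complement of its image, $K_{X_1}+\Delta_1$ is relatively trivial, so both $X_1\dashrightarrow Y$ and $T\to Z$ are isomorphisms there. Hence $\dim T=\dim Z<\dim X$. Being ample over $Z$, the divisor $G'$ has a component dominating $Z$. Its transform on $Y$ is then a divisor dominating $T$. This gives (a).
\end{stepA}

\begin{stepA}
We compare $X$ with $Y$. Let $p\colon W\to X$ and $q\colon W\to Y$ be a common resolution, and put
\begin{align*}
F&=p^*(K_X+\Delta)-q^*(K_Y+B)\\
&=\sum_{E\subset W}\bigl(a(E,Y,B)-a(E,X,\Delta)\bigr)E.
\end{align*}
Discrepancies do not decrease in an MMP, so \eqref{eqdisc} gives $p_*F\geq0$. Since
$$K_X+\Delta\sim_\R p_*q^*g^*L+p_*F,$$
the divisor $K_X+\Delta$ is $\R$-effective whenever $L$ is.

In case (b), $X\to Z$ is a morphism and $K_Y+B$ is nef over $Z$. Thus $-F$ is $p$-nef, and $F\geq0$ by the negativity lemma. As $(X,\Delta)$ is klt, so is $(Y,B)$.\qedhere
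\end{stepA}
\end{proof}

We now bring in the Calabi--Yau condition. The next lemma is essentially a special case of \cite[Main Theorem]{zhang}, and its proof is a shortened form of Zhang's.

\begin{lem}\label{lemzhang}
Let $Z$ be a smooth variety dominated by a variety of Calabi--Yau type. If $K_Z$ is pseudo-effective, then $\kappa(Z)=0$.
\end{lem}

\begin{proof}
Let $(X,C)$ be an lc pair with $K_X+C\equiv0$ such that $X$ dominates $Z$. Let $\rho\colon Z'\to Z$ be a generically finite morphism from a smooth variety whose function field is the algebraic closure of $\mathbb{C}(Z)$ in $\mathbb{C}(X)$. Choose a log resolution $p\colon W\to X$ of $(X,C)$ such that the induced map $f\colon W\to Z'$ is a morphism, and hence a contraction. Let $\Gamma$ be the sum of the birational transform of $C$ and the reduced $p$-exceptional divisor. Then $K_W+\Gamma\equiv E$ with $E$ effective and $p$-exceptional. In particular $\kappa_\sigma(E)=0$.

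By Theorem \ref{thmwp}, $E-f^*K_{Z'}$ is pseudo-effective. So is $E-f^*\rho^*K_Z$, by the ramification formula. Theorem \ref{thmnak} now gives
$$0\leq\kappa_\sigma(K_Z)=\kappa_\sigma(f^*\rho^*K_Z)\leq\kappa_\sigma(E)=0,$$
and therefore $\kappa(Z)=0$.
\end{proof}

\begin{prop}\label{propklt}
Let $(X,\Delta)$ be a klt pair such that $X$ is dominated by a variety of Calabi--Yau type. If $K_X+\Delta$ is pseudo-effective, then it is $\R$-effective.
\end{prop}

\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. By \ref{saypairs} (2) we may assume that $X$ is smooth. If $K_X$ is pseudo-effective, we are done by Lemma \ref{lemzhang}. Otherwise, let $\tau\in(0,1]$ be the smallest number such that $K_X+\tau\Delta$ is pseudo-effective. We may replace $\Delta$ by $\tau\Delta$, and then $(*)$ holds with $G=\Delta$.

Take $g\colon(Y,B)\to T$ and $L$ as in Lemma \ref{lemfib} (b). By Theorem \ref{thmambro} there is a klt pair $(T,\Gamma)$ with $g^*L\sim_\R g^*(K_T+\Gamma)$, and $K_T+\Gamma$ is pseudo-effective by Lemma \ref{lemdescent}. As $X$ dominates $T$, the induction hypothesis shows that $K_T+\Gamma$ is $\R$-effective. By Lemma \ref{lemdescent} so is $L$, and hence so is $K_X+\Delta$.
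\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We again use induction on $\dim X$, starting from a point. Fix an lc pair $(X,C)$ with $K_X+C\equiv0$.

\begin{stepB}\label{stepspecial}
We first prove the theorem under the assumption that every lc place of $(X,\Delta)$ is an lc place of $(X,C)$.

A dlt blow-up of $(X,\Delta)$ then extracts only lc places of $(X,C)$, so the crepant pullback of $C$ is effective. After pulling back both pairs, we may thus assume that $(X,\Delta)$ is $\Q$-factorial and dlt. Put $G=\lfloor\Delta\rfloor$. Then $G\leq\lfloor C\rfloor$, and $(X,\Delta-\varepsilon G)$ is klt for all $\varepsilon\in(0,1]$. If one of the divisors $K_X+\Delta-\varepsilon G$ is pseudo-effective, it is $\R$-effective by Proposition \ref{propklt}, and so is $K_X+\Delta$.

Otherwise $(*)$ holds, and we take $g\colon Y\to T$ and $L$ as in Lemma \ref{lemfib} (a). On a common resolution of $X$ and $Y$, the difference of the pullbacks of $K_X+C$ and $K_Y+C_Y$ is exceptional and numerically trivial over $Y$. By the negativity lemma it is zero. Hence $(Y,C_Y)$ is lc and $K_Y+C_Y\equiv0$.

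Choose a component of $G_Y$ dominating $T$. It has coefficient one in both $\Delta_Y$ and $C_Y$. Let $S$ be its normalization and $h\colon S\to T$ the induced surjection. By \ref{saypairs} (4) there are lc pairs $(S,C^S)$ and $(S,\Delta^S)$ with
$$K_S+C^S\equiv0\qquad\text{and}\qquad K_S+\Delta^S\sim_\R h^*L.$$
So $S$ is of Calabi--Yau type and $K_S+\Delta^S$ is pseudo-effective. By induction $h^*L$ is $\R$-effective. By Lemma \ref{lemdescent} so is $L$, and hence so is $K_X+\Delta$.
\end{stepB}

\begin{stepB}
Now let $\Delta$ be arbitrary. Step \ref{stepspecial}, applied to the boundary $C$ itself, shows that $K_X+C$ is $\R$-effective. An effective numerically trivial divisor is zero, so $K_X+C\sim_\R0$. Therefore
$$K_X+\Delta\sim_\R2\bigl(K_X+\tfrac12(\Delta+C)\bigr).$$
By \ref{saypairs} (1), the pair $(X,\frac12(\Delta+C))$ is lc and all its lc places are lc places of $(X,C)$. So Step \ref{stepspecial} applies to it, and $K_X+\Delta$ is $\R$-effective.\qedhere
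\end{stepB}
\end{proof}

\end{document}
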